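\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\pv[1]{\ensuremath{\mathsf{#1}}}
\newcommand\Cl[1]{\ensuremath{\mathcal{#1}}}
\DeclareMathOperator{\Dom}{Dom}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}


\begin{document}
\title{Saturated varieties and pseudovarieties of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that (i) a variety of semigroups is saturated if and only
  if it contains none of three varieties: left regular bands, right
  regular bands, and commutative semigroups in which all squares are
  zero; (ii) a pseudovariety is saturated, with infinite extensions
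  allowed, if and only if it omits a certain semigroup of order four;
  (iii) for a single finite semigroup, saturation and saturation with
  respect to finite extensions are different properties, and both are
  undecidable.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}
\label{sec:intro}

Varieties and pseudovarieties are the usual means of classifying
semigroups and finite semigroups, respectively. Both are closed under
taking \emph{divisors}, that is, homomorphic images of subsemigroups.
A \emph{variety} is also closed under all direct products, while a
\emph{pseudovariety} consists of finite semigroups and is closed under
finite direct products; see~\cite{Almeida}. An epimorphism of
semigroups need not be onto, and this paper determines the varieties
and the pseudovarieties whose members are domains of onto epimorphisms
only.

Following Isbell~\cite{Isbell}, the \emph{dominion} $\Dom(U,S)$ of a
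subsemigroup $U$ of~$S$ is the set of all $d\in S$ such that any two
homomorphisms with domain $S$ that agree on~$U$ also agree at~$d$. It
is a subsemigroup containing~$U$. When it is all of~$S$, we say that
$U$ is \emph{epimorphically embedded} in~$S$, or that $S$ is an
\emph{epimorphic extension} of~$U$. A homomorphism is an epimorphism
exactly when its image is epimorphically embedded in its codomain. A
semigroup is \emph{saturated} if it has no proper epimorphic
extension, and a finite semigroup is \emph{F-saturated} if it has no
finite one. These terms are applied to a class when they apply to all
its members. A class is \emph{epimorphically closed} if it contains
the codomain of every epimorphism whose domain it contains. Requiring
this only for finite codomains defines \emph{F-epimorphically closed}
classes of finite semigroups.

Dominions are computed by means of the following theorem
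\cite{Isbell,Howie}.

\begin{thm}[Isbell's Zigzag Theorem]
  \label{t:zigzag}
  Let $U$ be a subsemigroup of~$S$. An element $d\in S\setminus U$
  lies in $\Dom(U,S)$ if and only if, for some $m\ge2$, there are
  $u_1,\ldots,u_m,v_1,\ldots,v_{m-1}\in U$ and
  $x_1,\ldots,x_{m-1},y_1,\ldots,y_{m-1}\in S$ such that, with
  $x_m=y_0=1$,
  \begin{equation}
    \label{eq:zigzag}
    \begin{gathered}
      d=x_1u_1=u_my_{m-1},\\
      u_iy_{i-1}=v_iy_i,\qquad x_iv_i=x_{i+1}u_{i+1}\qquad(1\le i<m).
    \end{gathered}
  \end{equation}
\end{thm}

The system~\eqref{eq:zigzag} is a \emph{zigzag} for $d$ of
\emph{length}~$m$. Two standard observations will be needed.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} In a zigzag of minimum length for $d\in S\setminus U$,
  we have $x_i,y_i\notin U$ for $1\le i<m$.
\item\label{O2} If $x,y\in S$ and $v,xv,vy\in U$, then
  $xvy\in\Dom(U,S)$; this is the case $m=2$.
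\end{enumerate}
Two semigroups of order four serve as examples. The semigroup
$Y=\{e,a,f,0\}$ has as its only nonzero products $e^2=e$, $f^2=f$ and
$ea=af=a$. The semigroup $A_0=\{e,f,ef,0\}$ is generated by two
idempotents subject to $fe=0$. Both are self-dual. They are
isomorphic, respectively, to the subsemigroups $\{st,ts,t,0\}$ of the
five-element semigroups
\begin{align*}
  B_2&=\langle s,t: sts=s,\ tst=t,\ s^2=t^2=0\rangle,\\
  A_2&=\langle s,t: sts=s^2=s,\ tst=t,\ t^2=0\rangle.
\end{align*}
Applying~\ref{O2} to $s=sts$ shows that neither $Y$ nor $A_0$ is
F-saturated.

The main theorem of Almeida and Shah \cite[Theorem~5.5]{AS} states
that a pseudovariety is F-saturated if and only if it omits~$Y$, and
that the only other F-epimorphically closed pseudovariety is the class
\pv S of all finite semigroups. Of the three maximal pseudovarieties
omitting~$Y$, they show that one is saturated. Their proof for the
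other two needs a stable extension with a chain condition, and they
ask whether those two are saturated. They also ask whether the prefix
F ever makes a difference, whether saturation of a finite semigroup is
decidable, and whether a non-regular saturated finite semigroup can
generate a pseudovariety containing~$Y$.

For varieties, the problem goes back to the 1980s. Call a word
\emph{linear} if no letter occurs twice in it. Call an identity
\emph{collapsing} if one side is linear and the other side is not a
rearrangement of it. Higgins \cite{Hig83c,Hig84} proved that a
saturated variety satisfies a collapsing identity. This condition is
sufficient for commutative and for heterotypical varieties
\cite{Hig83c,Hig84}, and for permutative ones \cite{Khan85a}, that is,
those satisfying a nontrivial identity whose sides are linear
rearrangements of each other. It is not sufficient in general: Higgins
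\cite{Hig83b} found a band that is not saturated, and
Trotter~\cite{Trotter} found a non-surjective epimorphism between
bands. The classification of saturated varieties is recorded as open
in \cite[Section~6]{AS}, even for varieties of bands; see
also~\cite{ANS}.

We answer the four questions above and classify the saturated
varieties. The results are as follows.
\begin{enumerate}[label=(\alph*)]
\item A pseudovariety is saturated if and only if it is epimorphically
  closed, if and only if it omits~$Y$ (Theorem~\ref{t:main-pv}). In
  fact, every finite semigroup that has neither $Y$ nor $A_0$ as a
  divisor is saturated, and this extends to a class of infinite
  semigroups (Theorem~\ref{t:divisors}).
\item A variety is saturated if and only if it satisfies a collapsing
  identity and contains neither all left regular bands nor all right
  regular bands. These are also the only proper epimorphically closed
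  varieties, apart from permutative ones (Theorem~\ref{t:main-var}).
\item There is an F-saturated semigroup of order~29 that is not
  saturated, and both properties are undecidable
  (Theorem~\ref{t:undecidable}).
\end{enumerate}
Section~\ref{sec:general} gives two sufficient conditions for
saturation and Section~\ref{sec:constructions} constructs epimorphic
extensions. Individual finite semigroups are treated in
Section~\ref{sec:finite}, and the two classifications are proved in
Section~\ref{sec:classes}.

We use Green's relations as in~\cite{Howie}. We write $E(U)$ for the
set of idempotents of~$U$, $U^1$ for $U$ with an identity adjoined,
and $s\le t$ for $s\in U^1tU^1$. An \emph{epigroup} is a semigroup in
which every element has a power in a subgroup. Periodic semigroups,
and in particular finite ones, are epigroups.

\begin{fact}
  \label{f:epigroup}
  Let $U$ be an epigroup and let $s,t\in U$.
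  \begin{enumerate}[label=(\arabic*)]
  \item If $st\mathrel{\Cl J}s$ then $st\mathrel{\Cl R}s$, and if
    $st\mathrel{\Cl J}t$ then $st\mathrel{\Cl L}t$.
  \item If $s$, $t$ and $st$ are \Cl J-equivalent, then they are
    regular.
  \item If $e$ and $f$ are \Cl J-equivalent idempotents, then $pq=e$
    and $qp=f$ for some $p\in eUf$ and $q\in fUe$.
  \end{enumerate}
\end{fact}

Part~(1) is the stability of epigroups~\cite{Shevrin}, which gives
$\Cl J=\Cl D$ and hence~(3). Part~(2) follows from~(1) and
\cite[Theorem~3]{MC}, by which $L_s\cap R_t$ contains an idempotent
whenever $st\in R_s\cap L_t$.

Finally, for a set $I$ and a monoid $R$ with zero, $B(I,R)$ denotes
the semigroup $\bigl(I\times(R\setminus\{0\})\times I\bigr)\cup\{0\}$
in which $(i,r,j)(j,s,k)=(i,rs,k)$ if $rs\ne0$, all other products
being~$0$. We write $M^0$ for a monoid $M$ with a new zero adjoined.

\section{Some general results on epimorphic embeddings}
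\label{sec:general}

Nothing is assumed in this section about the extension~$S$. Green's
relations and the quasi-order $\le$ are always those of~$U$, and
$E=E(U)$.

\subsection{Epigroups with no infinite chain of
  \texorpdfstring{$\Cl J$}{J}-classes}

We begin with a remark on one-sided inverses.

\begin{lemma}
  \label{l:unit}
  Let $U$ be an epigroup which is a subsemigroup of~$S$. If $e\in E$,
  $t\in eUe$, $s\in S$ and $ts=e$, then $t$ is a unit of the monoid
  $eUe$, and $es\in U$.
\end{lemma}

\begin{proof}
  Choose $n$ such that $t^n$ lies in a subgroup of~$U$, with
  identity~$g$. Then $g\in eUe$. Since $t^ns^n=e$, we have
  $g=ge=gt^ns^n=t^ns^n=e$. So $t^n$, and therefore $t$, is a unit
  of~$eUe$, and $es=t^{-1}ts=t^{-1}$.
\end{proof}

For the next two results, $U$ is an epigroup with no infinite chain of
\Cl J-classes and $S$ is a proper epimorphic extension of~$U$. Call
$e\in E$ a \emph{right anchor} of $c\in S$ if $c=ce$ and
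\begin{displaymath}
  c=xu,\ x\in S,\ u\in U\quad\Longrightarrow\quad e\in Uue.
\end{displaymath}
\emph{Left anchors} are defined dually. The idea of extracting
idempotents from repeated factorizations of an element of $S\setminus
U$ is already used in \cite{HI,Hig84f} and \cite[Lemma~1.2]{AS}. We
need the following sharper form of it.

\begin{lemma}
  \label{l:anchor}
  If $g\in E\cup\{1\}$ and $d\in gS\setminus U$, then $d\in cU^1$ for
  some $c\in gS\setminus U$ that has a right anchor.
\end{lemma}

\begin{proof}
  The set $C=\{c\in gS: d\in cU^1\}$ contains $d$ and is disjoint
  from~$U$. For $c\in C$, the set $F(c)=\{u\in U: c\in Su\}$ is
  nonempty by Theorem~\ref{t:zigzag}, so it has \Cl J-minimal
  elements. Among the pairs $(c,u)$ with $c\in C$ and $u$ \Cl
  J-minimal in~$F(c)$, choose one for which $u$ is \Cl J-maximal.

  Write $c=xu$. Replacing $x$ by $gx$, we may assume that $x\in C$.
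  Let $u'$ be \Cl J-minimal in~$F(x)$. Then $u'u\in F(c)$, so
  $u'u\mathrel{\Cl J}u$ by minimality. Hence $u\le u'$, and the choice
  of the pair $(c,u)$ gives $u'\mathrel{\Cl J}u$. By
  Fact~\ref{f:epigroup}(2), there is $e\in E$ with $e\mathrel{\Cl
    L}u$, and then $c=ce$. For every $v\in F(c)$, we have $ve\in F(c)$
  and $ve\le e\mathrel{\Cl J}u$. Thus $ve\mathrel{\Cl J}e$, and so
  $ve\mathrel{\Cl L}e$. This shows that $e$ is a right anchor of~$c$.
\end{proof}

Passing alternately from right anchors to left anchors and back
produces the configuration on which all our results about finite
semigroups rest.

\begin{prop}
  \label{p:sequence}
  There are $e_i\in E$, $a_i\in U$ and $b_i\in S\setminus U$ $(i\ge0)$
  such that
  \begin{align*}
    a_i&\in e_iUe_{i+1},& b_i&\in e_{i+1}Se_i,& a_ib_i&=e_i
    &&\text{for even $i$,}\\
    a_i&\in e_{i+1}Ue_i,& b_i&\in e_iSe_{i+1},& b_ia_i&=e_i
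    &&\text{for odd $i$.}
  \end{align*}
  No two consecutive idempotents $e_i,e_{i+1}$ are \Cl J-equivalent,
  and $e_i\not\le e_{i+1}$ for some~$i$.
\end{prop}

\begin{proof}
  Suppose that $e$ is a right anchor of $c\in S\setminus U$, and take
  a zigzag~\eqref{eq:zigzag} for~$c$ of minimum length. Since $c=ce$,
  replacing $u_1$ by $u_1e$ and each $y_i$ $(i\ge1)$ by $y_ie$ gives a
  zigzag for~$c$ of the same length. So we may assume that $u_1=u_1e$
  and, by~\ref{O1}, that $y_1\in Se\setminus U$. From $c=x_1u_1$ we
  obtain $t\in eU$ with $tu_1=e$. By the dual of Lemma~\ref{l:anchor},
  $y_1=wb$, where $w\in U^1$ and $b\in Se\setminus U$ has a left
  anchor~$f$. Put $a=tv_1wf$. Then
  \begin{displaymath}
    a\in eUf,\qquad b\in fSe,\qquad ab=tv_1y_1=tu_1=e.
  \end{displaymath}
  Since $f$ is a left anchor of $b\in S\setminus U$, the dual argument
  applies to the pair $(b,f)$, and it returns an element of
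  $S\setminus U$ with a right anchor. Lemma~\ref{l:anchor} provides a
  first pair $(c,e_0)$, and the sequences are obtained by iteration.

  Suppose that, in the above step, $e\mathrel{\Cl J}f$. Choose $p,q$
  as in Fact~\ref{f:epigroup}(3). Then $aq\in eUe$ and
  $(aq)(pb)=ab=e$. Lemma~\ref{l:unit} gives $pb\in U$, whence
  $b=q(pb)\in U$, a contradiction. The same applies to the dual step.
  Consequently, if $e_i\le e_{i+1}$ held for all~$i$, there would be
  an infinite chain of \Cl J-classes.
\end{proof}

\begin{thm}
  \label{t:divisors}
  Let $U$ be an epigroup with no infinite chain of \Cl J-classes. If
  $U$ is not saturated, then $Y$ or $A_0$ is a divisor of~$U$.
\end{thm}

\begin{proof}
  Let $S$ be a proper epimorphic extension of~$U$. By
  Proposition~\ref{p:sequence} and duality, we may assume that there
  are $e,f\in E$, $a\in eUf$ and $b\in S$ such that $ab=e$ and
  $e\not\le f$. Let $V$ be the subsemigroup generated by $e,a,f$ and
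  let $I=V^1feV^1$.

  Suppose that $a=pfeq$ with $p,q\in V^1$. Then $e=eab=(epfe)(qb)$. By
  Lemma~\ref{l:unit}, $epfe$ is a unit of~$eUe$, contrary to $e\not\le
  f$. Hence $a\notin I$ and, since $a=eaf$, also $e,f\notin I$. On the
  other hand, $fe$, $fa$, $ae$ and $a^2$ lie in~$I$, so that
  \begin{displaymath}
    V=\{e,f,a,ef\}\cup I.
  \end{displaymath}
  As $e\not\le f$, the element $e$ differs from $f$, $a$ and~$ef$. If
  $f=a$ or $f=ef$, then $f=ef$ in either case, and $a=af=aef\in I$.
  Thus $f$ differs from $a$ and~$ef$.

  If $a=ef$, it follows that $V/I\cong A_0$. Otherwise,
  $I'=I\cup\{ef\}$ is an ideal of~$V$ containing none of $e,a,f$, and
  $V/I'\cong Y$.
\end{proof}

The element $a$ in this proof is not regular in~$U$: from $a=aua$ with
$u\in U$ we would get $e=ab=aue\le f$. So the argument also yields the
theorem of Hall and Jones~\cite{HJ} that finite regular semigroups are
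saturated, and its extension by Higgins~\cite{Hig86} to completely
semisimple semigroups with no infinite chain of \Cl J-classes. Neither
result is used in this paper.

\subsection{Semigroups whose local monoids are inverse}

The second sufficient condition involves no chain condition. It
extends Higgins' theorem~\cite{Hig81} that generalized inverse
semigroups are saturated. The last part of the proof adapts the
calculation by which Howie and Isbell~\cite{HI} showed that an inverse
semigroup is its own dominion in every extension.

\begin{thm}
  \label{t:locally-inverse}
  A semigroup $U$ is saturated if it has the following properties:
  \begin{enumerate}[label=(\roman*)]
  \item\label{li1} for some $n$, every product of $n$ elements of~$U$
    lies in $U^1EU^1$;
  \item\label{li2} for all $e,f\in E$, every element of $eUf$ is
    regular in~$U$;
  \item\label{li3} for every $e\in E$, the idempotents of $eUe$
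    commute.
  \end{enumerate}
\end{thm}

\begin{proof}
  Let $S$ be an epimorphic extension of~$U$. Every element of
  $S\setminus U$ lies in $(S\setminus U)U$ by Theorem~\ref{t:zigzag}.
  Using this $n$ times and then~\ref{li1}, we obtain $S\setminus
  U\subseteq SEU^1$. Dually, $S\setminus U\subseteq U^1ES$. Combining
  the two inclusions gives $S\setminus U\subseteq U^1ESEU^1$, so it is
  enough to show that $eSf\subseteq U$ for all $e,f\in E$.

  Suppose that $d\in eSf\setminus U$ and take a
  zigzag~\eqref{eq:zigzag} for $d$ of minimum length. By~\ref{O1}, for
  $1\le i<m$ we may write
  \begin{displaymath}
    x_i=p_ie_iw_i,\qquad y_i=z_if_iq_i
    \qquad(p_i,q_i\in S,\ e_i,f_i\in E,\ w_i,z_i\in U^1).
  \end{displaymath}
  Put $e_m=e$, $f_0=f$ and $p_m=w_m=z_0=q_0=1$. Replace
  $x_i,y_i,u_i,v_i$, respectively, by
  \begin{displaymath}
    ep_ie_i,\qquad f_iq_if,\qquad e_iw_iu_iz_{i-1}f_{i-1},\qquad
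    e_iw_iv_iz_if_i.
  \end{displaymath}
  The equations~\eqref{eq:zigzag} remain true, each having been
  multiplied on both sides by common factors. Now $x_m=e$, $y_0=f$,
  and
  \begin{displaymath}
    u_i\in e_iUf_{i-1},\qquad v_i\in e_iUf_i.
  \end{displaymath}

  For $g,h\in E$, by~\ref{li2} each $u\in gUh$ has an inverse $u'\in
  hUg$. By~\ref{li3}, if $\delta$ is an idempotent of $hUh$, then
  $u\delta u'$ is an idempotent of $gUg$ and $u\delta u'u=u\delta$.
  Similarly, if $\varepsilon$ is an idempotent of $gUg$, then
  $u'\varepsilon u$ is an idempotent of $hUh$ and $uu'\varepsilon
  u=\varepsilon u$.

  We claim that, for $i=m,\ldots,1$, there is an idempotent $\delta_i$
  of $f_{i-1}Uf_{i-1}$ such that $t_i=x_iu_i\delta_i$ lies in~$U$ and
  $t_iy_{i-1}=d$. For $i=m$, take $\delta_m=f_{m-1}$, so that
  $t_m=u_m$. Assume the claim for $i+1$, and note that
  $t_{i+1}=x_iv_i\delta_{i+1}$. Put $\varepsilon=v_i\delta_{i+1}v_i'$
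  and $\delta_i=u_i'\varepsilon u_i$. Then
  \begin{gather*}
    t_i=x_iu_i\delta_i=x_i\varepsilon u_i=t_{i+1}v_i'u_i\in U,\\
    t_iy_{i-1}=t_{i+1}v_i'v_iy_i=x_iv_i\delta_{i+1}v_i'v_iy_i
    =t_{i+1}y_i=d.
  \end{gather*}
  This proves the claim. For $i=1$ it gives $d=t_1f\in U$, a
  contradiction.
\end{proof}

\section{Epimorphisms from bands and nil semigroups}
\label{sec:constructions}

Let \Cl{LRB} be the variety of \emph{left regular bands}, defined by
$x^2=x$ and $xyx=xy$, and let \Cl{RRB} be its dual. Let \Cl F be the
variety of commutative semigroups with zero in which $x^2=0$. In this
section we show that none of the three is saturated. For bands, much
more is true.

\begin{thm}
  \label{t:LRB}
  Every semigroup embeds in a proper epimorphic extension of a left
  regular band. The same holds for right regular bands.
\end{thm}

\begin{proof}
  By duality, it suffices to prove the first statement. Let $PT(X)$ be
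  the semigroup of partial transformations of~$X$, acting on the
  right. The given semigroup embeds in $PT(X_0)$ for some set $X_0$
  with at least two elements. Given $X_n$, choose copies $I_n$ and
  $Z_n$ of~$X_n$, the three sets being pairwise disjoint, and put
  \begin{displaymath}
    W_n=X_n\cup I_n,\qquad X_{n+1}=W_n\cup Z_n.
  \end{displaymath}
  Regarding partial transformations as sets of pairs, we have
  $PT(X_n)\subseteq PT(X_{n+1})$. Let $S=\bigcup_n PT(X_n)$.

  Let $\mathfrak F$ consist of the empty set and all the sets $X_n$,
  $I_n$, $W_n$. Any two members of~$\mathfrak F$ are comparable or
  disjoint, so $\mathfrak F$ is closed under intersection. Define $U$
  to be the set of all $u\in S$ such that
  \begin{itemize}
  \item the image of $u$ belongs to $\mathfrak F$ and is fixed
    pointwise by~$u$;
  \item $Fu\subseteq F$ for every $F\in\mathfrak F$.
  \end{itemize}
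  Let $u,v\in U$ have images $A,B$. Then the image of $uv$ is
  $Av\subseteq A\cap B$, and $uv$ fixes $A\cap B$ pointwise. Hence
  $uv\in U$ and $uvu=uv$. Clearly $u^2=u$, so $U$ is a left regular
  band. As $S$ is not a band, $U\ne S$.

  It remains to find a zigzag for an arbitrary $d\in PT(X_n)$. For
  $t\in X_n$, let $t'\in I_n$ and $t''\in Z_n$ be its copies. Let
  $\varepsilon$ and $\pi$ be the identity mappings of $X_n$ and~$I_n$.
  Define $\alpha,\beta,\gamma\in PT(X_{n+1})$ to fix $W_n$ pointwise
  and to satisfy
  \begin{displaymath}
    t''\alpha=t,\qquad t''\beta=t',\qquad t''\gamma=td.
  \end{displaymath}
  Here and below, a mapping is undefined where its prescribed value
  $td$ is undefined. Every member of $\mathfrak F$ is contained
  in~$W_n$, contains~$W_n$, or is disjoint from~$X_{n+1}$. Therefore
  $\alpha,\beta,\gamma\in U$, and obviously $\varepsilon,\pi\in U$.
  Next, define $p,q\in S$ with domain $X_n$, and $y,z\in S$ with
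  domains contained in~$W_n$, by
  \begin{displaymath}
    tp=t'',\qquad tq=t',\qquad ty=t,\qquad t'y=tz=t'z=td.
  \end{displaymath}
  The following equalities hold:
  \begin{align*}
    d&=d\varepsilon, & \varepsilon&=\varepsilon y,\\
    d\varepsilon&=p\gamma, & \gamma y&=\beta y,\\
    p\beta&=q\pi, & \pi y&=\pi z,\\
    q\pi&=p\beta, & \beta z&=\alpha z,\\
    p\alpha&=\varepsilon, & \varepsilon z&=d.
  \end{align*}
  Indeed, $\gamma y$ and $\beta y$ both agree with $y$ on $W_n$ and
  send $t''$ to~$td$. Likewise, $\beta z$ and $\alpha z$ both agree
  with $z$ on $W_n$ and send $t''$ to~$td$. The other equalities are
  immediate. Together they form a zigzag for~$d$ of length~5, with
  \begin{displaymath}
    (u_1,v_1,u_2,\ldots,v_4,u_5)
    =(\varepsilon,\varepsilon,\gamma,\beta,\pi,\pi,\beta,\alpha,
    \varepsilon),
  \end{displaymath}
  $(x_1,\ldots,x_4)=(d,p,q,p)$ and $(y_1,\ldots,y_4)=(y,y,z,z)$. Hence
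  $\Dom(U,S)=S$.
\end{proof}

The next proposition amounts to the necessary conditions found by
Higgins \cite{Hig83c,Hig84}. We include short proofs.

\begin{prop}
  \label{p:nil}
  \leavevmode
  \begin{enumerate}[label=(\arabic*)]
  \item The variety \Cl F is not saturated, and the identities that
    fail in it are exactly the collapsing ones.
  \item Every proper epimorphically closed variety satisfies a
    nontrivial identity with a linear side.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) Let $S$ consist of $0$ and the pairs $(A,k)$ with $A$ an
  infinite subset of~$\mathbb N$ and $k\in\mathbb Z$. Put
  $(A,k)(B,l)=(A\cup B,k+l)$ if $A\cap B=\emptyset$, all other
  products being~$0$. Then $S\in\Cl F$, and $0$ together with the
  pairs having $k\ge0$ forms a proper subsemigroup~$U$. If $k>0$ and
  $A$ is partitioned into infinite sets $A_1,A_2,A_3$, then
  \begin{displaymath}
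    (A,-k)=(A_1,-k)(A_2,k)(A_3,-k)\in\Dom(U,S)
  \end{displaymath}
  by~\ref{O2}. So $U$ is not saturated.

  In an identity that is not collapsing, either neither side is linear
  or the sides are rearrangements of each other. In both cases the
  identity holds in~\Cl F. A collapsing identity fails in~$S$: send
  the letters of its linear side to pairs with pairwise disjoint first
  components, and all other letters to~$0$.

  (2) Let $M$ be any monoid and $S=B(\mathbb Z,M^0)$. Let $U$ consist
  of $0$ and the triples $(i,r,j)$ with $i<j$. Given $(i,r,j)\in S$,
  choose $k<j$ and $l>\max(i,k)$. By~\ref{O2},
  \begin{displaymath}
    (i,r,j)=(i,r,k)(k,1,l)(l,1,j)\in\Dom(U,S).
  \end{displaymath}
  A word that is not linear takes only the value $0$ in~$U$. So a
  variety satisfying no nontrivial identity with a linear side
  contains~$U$. If it is epimorphically closed, then it contains~$S$
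  and hence~$M$. As $M$ is arbitrary, it contains all semigroups.
\end{proof}

\section{Saturated finite semigroups}
\label{sec:finite}

The purpose of this section is to show that saturation of a single
finite semigroup cannot be characterized effectively. We use
semigroups for which Proposition~\ref{p:sequence} takes a particularly
simple form.

\begin{lemma}
  \label{l:two}
  Let $U$ be a finite semigroup with zero and exactly two nonzero
  idempotents $e,f$, and suppose that $fUe=\{0\}$. If $S$ is a proper
  epimorphic extension of~$U$, then $0$ is a zero of~$S$, and there
  are $a,a'\in eUf$ and $b,b'\in fSe$ such that $ab=e$ and $b'a'=f$.
\end{lemma}

\begin{proof}
  A zigzag for $d\in S\setminus U$ gives
  $d0=x_10=x_20=\cdots=x_m0=0$, and dually $0d=0$. In
  Proposition~\ref{p:sequence}, the $b_i$ are not in~$U$, so the $e_i$
  are nonzero, and therefore so are the~$a_i$. Consecutive $e_i$ are
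  distinct and $0\ne a_0\in e_0Ue_1$. This forces $e_0=e_2=e$ and
  $e_1=f$. Take $a=a_0$, $a'=a_1$, $b=b_0$ and $b'=b_1$.
\end{proof}

As a first application, consider the semigroup $\{e,f,a,z,0\}$ of
$3\times3$ matrices given, in terms of matrix units, by
\begin{displaymath}
  e=E_{11}+E_{22},\qquad f=E_{33},\qquad a=E_{13},\qquad z=E_{12}.
\end{displaymath}
It is not regular and it contains $Y=\{e,a,f,0\}$. It is nevertheless
saturated: in a proper epimorphic extension, Lemma~\ref{l:two} would
give $ab=e$ for some~$b$, whence $z=zab=0$. This answers the question
of~\cite{AS} on non-regular saturated semigroups.

By a \emph{table} $\tau$ we mean a finite set $C$, a subset $A$ with a
distinguished element~$\varepsilon$, and an onto mapping $A\times A\to
C$, $(x,y)\mapsto x\cdot y$, such that $\varepsilon\cdot
x=x\cdot\varepsilon=x$ for $x\in A$. A \emph{realization} of $\tau$ in
a semigroup $P$ is an injection $\varphi:C\to P$ such that
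$\varphi(x)\varphi(y)=\varphi(x\cdot y)$ for all $x,y\in A$. The link
between such embedding problems and word problems is due to
Evans~\cite{Evans}. The idea of coding a partial operation by triples
in a nilpotent semigroup comes from Kublanovsky's method
in~\cite{HKMST}. Related undecidability results for amalgams are
in~\cite{Jackson,Sapir}.

Given $\tau$, take new symbols $\iota,z$, put $k=(1,\varepsilon,2)$,
and let
\begin{gather*}
  M=\{\iota,z\}\cup\{(1,x,2):x\in A\},\qquad N=\{\iota,z,k\},\\
  H=\{\iota,z\}\cup\bigl(\{1\}\times C\times\{1,2\}\bigr)
  \cup\bigl(\{2\}\times A\times\{1,2\}\bigr).
\end{gather*}
Note that $M,N\subseteq H$ and $k\in M\cap N$. We multiply by the
following rules. The symbol $\iota$ is an identity. A product of $z$
with anything other than $\iota$ is~$0$. The product
$(i,c,j)(i',c',j')$ is $(i,c\cdot c',j')$ if $j=i'$ and is $0$
otherwise, where $c\cdot\varepsilon=c$ for all $c\in C$. These rules
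define mappings $M\times M\to M\cup\{0\}$, $N\times N\to N\cup\{0\}$,
$M\times H\to H\cup\{0\}$ and $H\times N\to H\cup\{0\}$. Let
\begin{displaymath}
  U_\tau=\{m_{11}:m\in M\}\cup\{h_{12}:h\in H\}
  \cup\{n_{22}:n\in N\}\cup\{0\},
\end{displaymath}
where $r_{pq}s_{qt}=(rs)_{pt}$ if $rs\ne0$, and all other products
are~$0$.

This multiplication is associative. Only triples of types $MMM$,
$MMH$, $MHN$, $HNN$ and $NNN$ need checking, and the check is
immediate if a factor is~$\iota$. Otherwise both bracketings give~$0$,
except for $(1,x,2)(2,y,1)k$, where both give $(1,x\cdot y,2)$. The
semigroup $U_\tau$ has order $3|A|+2|C|+8$. It satisfies the
hypotheses of Lemma~\ref{l:two}, with $e=\iota_{11}$ and
$f=\iota_{22}$.

\begin{prop}
  \label{p:table}
  The semigroup $U_\tau$ is saturated if and only if $\tau$ has no
  realization. It is F-saturated if and only if $\tau$ has no
  realization in a finite semigroup.
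\end{prop}

\begin{proof}
  Suppose that $\tau$ is realized in~$P$. We may assume that
  $C\subseteq P$ and that $A$ generates~$P$, so that $P$ is a monoid
  with identity~$\varepsilon$. Form a monoid $R$ from $B(\{1,2\},P^0)$
  by adjoining first an element $z$ all of whose products are~$0$, and
  then an identity~$\iota$. Identifying $r_{pq}$ with $(p,r,q)$ makes
  $U_\tau$ a subsemigroup of $B(\{1,2\},R)$ not
  containing~$\iota_{21}$. Apply~\ref{O2} to
  $\iota_{21}=\iota_{21}\iota_{12}\iota_{21}$. It shows that $U_\tau$
  and $\iota_{21}$ generate a proper epimorphic extension of~$U_\tau$.
  This extension is finite if $P$ is.

  Conversely, let $S$ be a proper epimorphic extension of~$U_\tau$. We
  realize $\tau$ in~$S$. Take $a,a',b,b'$ as in Lemma~\ref{l:two}.
  Since $z_{11}ab=z_{11}$, we have $z_{11}a\ne0$, which forces
  $a=\iota_{12}$. Dually, $a'=\iota_{12}$. Hence $b=b'ab=b'$, so that
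  $ab=e$ and $ba=f$.

  For $h\in H$, put $[h]=bh_{12}$. The mapping $h\mapsto[h]$ is
  injective because $a[h]=h_{12}$. For $m\in M$, $h\in H$ and $n\in N$
  we have
  \begin{align*}
    [m][h]&=bm_{11}abh_{12}=[mh]&&\text{if $mh\ne0$,}\\
    [h][n]&=bh_{12}ban_{22}=[hn]&&\text{if $hn\ne0$.}
  \end{align*}
  Define $\varphi(c)=[(1,c,1)]$ for $c\in C$. Using first $k\in M$ and
  then $k\in N$, we obtain for $x,y\in A$
  \begin{displaymath}
    \varphi(x)\varphi(y)=[(1,x,1)]\,[k]\,[(2,y,1)]
    =[(1,x,2)]\,[(2,y,1)]=\varphi(x\cdot y).
  \end{displaymath}
  So $\varphi$ is a realization of $\tau$ in~$S$.
\end{proof}

\begin{thm}
  \label{t:undecidable}
  \leavevmode
  \begin{enumerate}[label=(\arabic*)]
  \item There is an F-saturated semigroup of order~$29$ that is not
    saturated.
  \item It is undecidable whether a given finite semigroup is
    saturated. It is also undecidable whether it is F-saturated.
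  \end{enumerate}
\end{thm}

\begin{proof}
  (1) In the bicyclic monoid $\langle p,q:pq=1\rangle$, the sets
  $A=\{1,p,q\}$ and $C=\{1,p,q,p^2,q^2,qp\}$ form a table~$\tau$ with
  $\varepsilon=1$. It has no finite realization, since $pq=1$ implies
  $qp=1$ in a finite monoid. Apply Proposition~\ref{p:table}.

  (2) Consider implications of the form
  \begin{equation}
    \label{eq:quasi}
    u_1=v_1,\ \ldots,\ u_r=v_r\quad\Longrightarrow\quad u=v
  \end{equation}
  between nonempty words over a finite alphabet. It is undecidable
  whether~\eqref{eq:quasi} holds in all semigroups (Post~\cite{Post}
  and Markov). It is also undecidable whether it holds in all finite
  semigroups (Gurevich~\cite{Gurevich}).

  Let $\ell$ bound the lengths of the words in~\eqref{eq:quasi}. Let
  $W$ and $W'$ be the sets of words, possibly empty, of length at most
  $\ell$ and $2\ell$, respectively. List the equivalences $\rho$
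  on~$W'$ such that
  \begin{itemize}
  \item $u_i\mathrel\rho v_i$ for all $i$, but $(u,v)\notin\rho$;
  \item if $s,s',t,t'\in W$, $s\mathrel\rho s'$ and $t\mathrel\rho
    t'$, then $st\mathrel\rho s't'$.
  \end{itemize}
  Each of them defines a table: $C=W'/\rho$, the set $A$ consists of
  the classes that meet~$W$, and the product is induced by
  concatenation of words from~$W$.

  If \eqref{eq:quasi} fails in a semigroup~$T$ under some assignment,
  then the kernel of the evaluation mapping $W'\to T^1$ is on the
  list, and its table is realized in~$T^1$. Conversely, let $\varphi$
  realize in~$P$ the table of some listed~$\rho$. Assign to each
  letter $x$ the value $\varphi(x\rho)$. By induction on length, each
  nonempty $w\in W$ takes the value $\varphi(w\rho)$, so
  \eqref{eq:quasi} fails in~$P$.

  By Proposition~\ref{p:table}, the implication holds in all
  semigroups if and only if the finitely many computable semigroups
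  $U_\tau$ so obtained are all saturated. It holds in all finite
  semigroups if and only if they are all F-saturated.
\end{proof}

\section{Saturated and epimorphically closed classes}
\label{sec:classes}

\subsection{Collapsing identities}

To apply Theorem~\ref{t:locally-inverse} to varieties, we need the
following lemma. It is close to the description by Sapir and
Sukhanov~\cite{SS} of the varieties whose nil semigroups are
nilpotent. We prove it directly.

\begin{lemma}
  \label{l:collapsing}
  A semigroup $U$ that satisfies a collapsing identity has properties
  \ref{li1} and~\ref{li2} of Theorem~\ref{t:locally-inverse}.
\end{lemma}

\begin{proof}
  Let the identity be $x_1\cdots x_n=w$. We may assume that $w$ is a
  word in $x_1,\ldots,x_n$ of length greater than~$n$. Indeed, if
  other letters occur in~$w$, substitute $x_1^{n+1}$ for them. If none
  does and some $x_i$ is missing from~$w$, then $U$ satisfies
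  $x_1\cdots x_n=x_1\cdots x_i^2\cdots x_n$. In the remaining case,
  $w$ already has length greater than~$n$. It follows that $U$ is
  periodic and that some letter $x_r$ occurs at least twice in~$w$.
  Moreover, $w$ has a factor $x_px_q$ with $q\le p$.

  Let $u\in eUf$ with $e,f\in E(U)$. Substitute $u$ for~$x_r$, $e$ for
  the letters of smaller index, and $f$ for those of larger index.
  This gives $u\le utu$ for some $t\in U^1$. Then $ut$, $u$ and $utu$
  are \Cl J-equivalent, and $u$ is regular by
  Fact~\ref{f:epigroup}(2). This proves~\ref{li2}.

  Let $K$ be the ideal of all products of $n$ elements of~$U$. The
  identity allows us to lengthen such a product indefinitely. Hence
  every element of~$K$ is a product of any prescribed number of
  elements of~$K$. We claim that
  \begin{equation}
    \label{eq:doubling}
    KcK\subseteq Kc^2K\qquad(c\in K).
  \end{equation}
  Let $a\in KcK$. Splitting the outer factors, write $a=a_1\cdots a_n$
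  with all $a_i\in K$ and $a_r\in KcK$. Since $x_r$ is repeated
  in~$w$, the identity gives $a\in KcKcK$. We can now write
  \begin{displaymath}
    a=s\,b_1\cdots b_n\,t\qquad\text{with}\qquad
    s,t,b_i\in K,\quad b_q\in cU^1,\quad b_p\in U^1c.
  \end{displaymath}
  If $q=p$, take $b_p$ to be one of the two displayed factors~$c$. If
  $q<p$, split the middle factor of $KcKcK$ into $p-q+1$ factors, and
  attach the two factors $c$ to the first and the last of them to form
  $b_q,\ldots,b_p$. In both cases, $s$, $t$ and the remaining $b_i$
  are obtained by splitting what lies to the left and to the right.
  Applying the identity to $b_1\cdots b_n$ produces the factor
  $b_pb_q\in U^1c^2U^1$, which proves~\eqref{eq:doubling}.

  Every $a\in K$ lies in $KcK$ for some $c\in K$, and so in
  $Kc^{2^j}K$ for all~$j$. For large~$j$, the idempotent power of~$c$
  is a factor of~$c^{2^j}$. This proves~\ref{li1}.
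\end{proof}

\subsection{Main results}

We start with pseudovarieties. The equivalence of (1), (3) and~(6)
below is \cite[Theorem~5.5]{AS}, which we reprove along the way. The
remaining conditions concern arbitrary extensions.

\begin{thm}
  \label{t:main-pv}
  The following are equivalent for a pseudovariety~\pv V:
  \begin{enumerate}[label=(\arabic*)]
  \item $Y\notin\pv V$;
  \item \pv V is saturated;
  \item \pv V is F-saturated;
  \item \pv V is epimorphically closed;
  \item every epimorphism with domain in~\pv V has finite codomain;
  \item $\pv V\ne\pv S$ and \pv V is F-epimorphically closed.
  \end{enumerate}
\end{thm}

\begin{proof}
  The semigroup $Y$ divides $A_0\times A_0$. Indeed, the elements
  $(e,e)$, $(ef,0)$, $(f,f)$, $(ef,ef)$ and $(0,0)$ form a
  subsemigroup, in which the last two form an ideal with Rees
  quotient~$Y$. So if (1) holds, then no member of~\pv V has $Y$ or
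  $A_0$ as a divisor, and (2) follows from Theorem~\ref{t:divisors}.
  If (2) holds, then every epimorphism with domain in~\pv V is onto,
  and $Y\notin\pv V$. This gives (3), (4) and~(6). Clearly, (4)
  implies~(5).

  It remains to show that (3), (5) and (6) fail when $Y\in\pv V$. This
  is clear for~(3). Let $M$ be a monoid generated by a finite set $A$
  containing~$1$, and consider the subsemigroup
  \begin{displaymath}
    U=\{(1,1,1),(2,1,2),0\}\cup\{(1,a,2):a\in A\}
  \end{displaymath}
  of $S=B(\{1,2\},M^0)$. For each $a\in A$, sending all $(1,a',2)$
  with $a'\ne a$ to~$0$ maps $U$ homomorphically onto a copy of~$Y$.
  These homomorphisms separate points, so $U\in\pv V$. The element
  $s=(2,1,1)$ satisfies $s=s(1,1,2)s$ and lies in $\Dom(U,S)$
  by~\ref{O2}. Since $U\cup\{s\}$ generates~$S$, we have
  $\Dom(U,S)=S$. Taking $M$ infinite contradicts~(5). Taking $M=T^1$,
  where $T$ is any finite semigroup, shows that \pv V can be
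  F-epimorphically closed only if $\pv V=\pv S$.
\end{proof}

In particular, all three maximal pseudovarieties omitting~$Y$ are
saturated. Theorem~\ref{t:divisors} and the examples in
Section~\ref{sec:intro} also identify the largest saturated class of
finite semigroups that is closed under division.

\begin{cor}
  \label{c:hereditary}
  For a finite semigroup $U$, the following are equivalent: all
  divisors of~$U$ are saturated; all divisors of~$U$ are F-saturated;
  neither $Y$ nor $A_0$ divides~$U$.
\end{cor}

We turn to varieties. Let $L^1$ and $R^1$ be the monoids obtained by
adjoining an identity to the two-element left zero and right zero
semigroups. The \emph{initial part} of a word is obtained by keeping
only the first occurrence of each letter, and the \emph{final part} is
defined dually. As is well known, an identity holds in~$L^1$ if and
only if its sides have the same initial part, and every word equals
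its initial part in~\Cl{LRB}. Thus $L^1$ generates~\Cl{LRB} and,
dually, $R^1$ generates~\Cl{RRB}.

\begin{thm}
  \label{t:main-var}
  The following are equivalent for a variety of semigroups~\Cl V:
  \begin{enumerate}[label=(\arabic*)]
  \item \Cl V is saturated;
  \item \Cl V contains none of the varieties \Cl{LRB}, \Cl{RRB} and
    \Cl F;
  \item \Cl V satisfies a collapsing identity and contains neither
    $L^1$ nor~$R^1$.
  \end{enumerate}
  If \Cl V is neither permutative nor the variety of all semigroups,
  then these conditions hold if and only if \Cl V is epimorphically
  closed.
\end{thm}

\begin{proof}
  Theorem~\ref{t:LRB} and Proposition~\ref{p:nil}(1) show that (1)
  implies~(2). The equivalence of (2) and (3) follows from
  Proposition~\ref{p:nil}(1) and the preceding paragraph.

  Assume (3) and let $U\in\Cl V$. By Lemma~\ref{l:collapsing}, $U$ has
  properties \ref{li1} and~\ref{li2} of
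  Theorem~\ref{t:locally-inverse}. In particular, $eUe$ is a regular
  monoid for each $e\in E(U)$. Suppose that $g,h$ are distinct \Cl
  L-equivalent idempotents of~$eUe$. Then $gh=g$ and $hg=h$, so
  neither of them is~$e$, and $\{e,g,h\}\cong L^1$. This is excluded,
  and so is the dual situation. Hence each \Cl L-class and each \Cl
  R-class of $eUe$ contains exactly one idempotent. This means that
  $eUe$ is an inverse monoid \cite[Theorem~5.1.1]{Howie}, so its
  idempotents commute. By Theorem~\ref{t:locally-inverse}, $U$ is
  saturated, which proves~(1).

  A saturated variety is epimorphically closed. Conversely, let \Cl V
  be proper, epimorphically closed and not permutative. By
  Proposition~\ref{p:nil}(2), it satisfies a nontrivial identity with
  a linear side, and this identity must be collapsing. By
  Theorem~\ref{t:LRB}, \Cl V contains neither \Cl{LRB} nor \Cl{RRB}.
  Thus (3) holds.
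\end{proof}

The criterion can be read off any basis of identities.

\begin{cor}
  The variety defined by a set $\Sigma$ of identities is saturated if
  and only if $\Sigma$ contains a collapsing identity, an identity
  whose sides have different initial parts, and an identity whose
  sides have different final parts (the three need not be distinct).
\end{cor}

The identity $x=x^2$ is collapsing. A variety of bands omits $L^1$ and
$R^1$ exactly when all the monoids $eUe$ in it are semilattices, that
is, when its members are \emph{normal} bands. Together with
Theorem~\ref{t:LRB}, this settles the case of bands.

\begin{cor}
  A variety of bands is saturated if and only if it is epimorphically
  closed, if and only if it consists of normal bands.
\end{cor}

\section{Final remarks}
\label{sec:final}

The two classifications are quite different. The finite members of
\Cl{LRB}, \Cl{RRB} and \Cl F are all saturated, by
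Theorem~\ref{t:main-pv}, so the obstructions in
Theorem~\ref{t:main-var} are witnessed only by infinite semigroups.
Theorem~\ref{t:LRB} also shows that the chain condition cannot be
dropped from Theorem~\ref{t:divisors}, since a band is an epigroup
with neither $Y$ nor $A_0$ as a divisor.

We have not settled the following questions.
\begin{itemize}
\item Which permutative varieties containing \Cl F are epimorphically
  closed? Khan~\cite{Khan85b} gives sufficient conditions. Since $L^1$
  and $R^1$ are not permutative, Theorem~\ref{t:main-var} shows that
  this is the only case missing from a classification of all
  epimorphically closed varieties.
\item The finite semigroups that are not F-saturated form a
  recursively enumerable set. Is the set of saturated finite
  semigroups recursively enumerable?
\item What is the least order of an F-saturated semigroup that is not
  saturated?
\end{itemize}

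\end{document}
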